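\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hmod}{{_H\mathcal{M}}}
\newcommand{\vect}{\text{Vec}}
\newcommand{\bimod}{\mathbb{B}\text{md}}
\newcommand{\id}{1}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\St}{\operatorname{St}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

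\begin{document}
\title{A Cartier isomorphism for cyclic cohomology with coefficients.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study derived cyclic cohomology in monoidal categories over a field of characteristic $p$. To every coefficient we attach a new one, its Cartier transform, and we show that this operation is $2$-Morita invariant. When the Hochschild cohomology is finitely generated we prove that so is the cyclic cohomology, for all finite dimensional coefficients, and that the completed periodic cohomology is computed by the Hochschild cohomology of the Cartier transform. For every finite tensor category we construct an inverse of the transform on the free coefficients.
\end{abstract}

\medskip

{\it 2020 Mathematics Subject Classification.} Monoidal categories (18M05), cyclic homology (19D55), Hopf algebras (16T05), homology of algebras (16E40).

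\section{Introduction}
Cyclic cohomology is the noncommutative form of de Rham cohomology, and the stable anti-Yetter-Drinfeld (SAYD) modules of \cite{hkrs} are its flat connections. In \cite{hks} these coefficients were recognized as traces on a monoidal category. Shapiro \cite{s1} then gave a derived definition of the cohomology and proved that it is Morita and $2$-Morita invariant, and in \cite{s2} he developed the analogy between the coefficients and $D$-modules. These results move a computation from one category to another. They do not say how large the answer is, or how to obtain it from the much more accessible Hochschild cohomology.

For flat connections in characteristic $p$ both questions have a classical answer. The de Rham complex is linear over the Frobenius twist, so its cohomology is coherent there. Furthermore, near zero $p$-curvature it is computed by a Higgs complex, that of the Cartier transform of the connection \cite{ov}. We prove the corresponding statements for cyclic cohomology with coefficients. The main results are Theorems \ref{fingen} and \ref{cartier}.

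More precisely, let $\Fc$ be a coefficient on a monoidal category $\Dc$, for instance on the category of bimodules over an $H$-module algebra. We lift the $p$-th power of each even class in $\Ext_\Dc(\id,\id)$ to an operator on cyclic cohomology, and we construct coefficients $\Fc^{\sharp j}$, $2$-periodic in $j$. Suppose that $\Dc$ is a finite category with finitely generated cohomology and that $\Fc$ is finite dimensional. Then the cyclic cohomology is finitely generated over these operators and the periodicity $S$. Hence its Poincar\'e series is rational, and Connes' spectral sequence stops at a finite page. There is also a second spectral sequence
$$HH^i(\Fc^{\sharp j})\Rightarrow \big(HP^{i+j}(\Fc)\oplus HP^{i+j-1}(\Fc)\big)^\wedge,$$
where the completion is taken with respect to the same operators.

Two further results describe the transform, and neither needs finite generation. Theorem \ref{invariance} shows that it commutes with the transfer of coefficients in Shapiro's lemma, so that it is $2$-Morita invariant. Theorem \ref{inverse} inverts it on the free coefficients of an arbitrary finite tensor category. No braiding, pivotal structure or lifting modulo $p^2$ is assumed anywhere.

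The closest earlier work is Kaledin's \cite{k1,k2}, which treats algebras in $\vect$. There the coefficient is its own transform, and the conjugate spectral sequence computes a new theory, the co-periodic cyclic homology. Cyclic powers of a trace functor appear in \cite{k3}. The exactness of the Tate power that we use is modeled on \cite{k2,ns}. Our operators are a version of Steenrod's construction; for dg categories the related equivariant cap products, and their interpretation as $p$-curvature, are studied in \cite{chen,rez}. What we add is the treatment of arbitrary coefficients, which the transform does change, the finiteness theorem, the identification of the abutment with a completion of the usual periodic theory, and Theorems \ref{invariance} and \ref{inverse}. For the representations of a finite group the spectral sequence has the shape of Lannes' computation of the $T$-functor \cite{lannes}, see Example \ref{group}.

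We do not prove that Hochschild cohomology is finitely generated. For finite tensor categories this is the conjecture of Etingof and Ostrik \cite{eo}, and in Theorems \ref{fingen} and \ref{cartier} it is a hypothesis. It is known for all finite group schemes \cite{fs}, and for their Drinfeld doubles and dual categories \cite{negron}.

Some conventions: $k$ is algebraically closed of characteristic $p>0$, all categories are $k$-linear, and $\ot$ is right exact in both variables. Associativity constraints are suppressed. Characteristic $0$ is assumed in \cite{s1}, but the constructions we take from there do not use it, provided that cyclic cohomology is defined by the bicomplex. Complexes in $\Dc$ are homologically graded and bounded below, with $X[n]_i=X_{i-n}$. We write $\Gamma$ for the cyclic group of order $p$ with generator $t$.

\section{A review of symmetric $2$-contratraces}\label{review}
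A $2$-contratrace on a monoidal category $\Dc$ is a linear functor $\Fc:\Dc^{op}\to\vect$ with natural isomorphisms $\tau_{c,d}:\Fc(c\ot d)\to\Fc(d\ot c)$ such that
$$\tau_{d,e\ot c}\circ\tau_{c,d\ot e}=\tau_{c\ot d,e},\qquad \tau_{\id,c}=Id.$$
Then $\sigma=\tau_{-,\id}$ is an automorphism of $\Fc$, and $\tau_{d,c}\circ\tau_{c,d}=\sigma$. We say that $\Fc$ is symmetric if $\sigma=Id$. A \emph{coefficient} is a left exact symmetric $2$-contratrace. For example, a SAYD module $M$ over a Hopf algebra $H$ gives the coefficient $\Hom_H(M\ot-,\id)$ on $\hmod$, see \cite{hks}.

\begin{definition}
An abelian monoidal category $\Dc$ is strongly admissible if it has enough projectives, these are flat on both sides and closed under $\ot$, and there is a projective counital coalgebra $Q$ whose counit is an epimorphism.
\end{definition}

Throughout, $\Dc$ is strongly admissible and $\Fc$ is a coefficient on it. The letter $\Cc$ denotes either a finite tensor category, or $\hmod$ for a Hopf algebra with bijective antipode. Such a $\Cc$ is strongly admissible: in the second case take $Q=H$, and in the first take the matrix coalgebra $G^*\ot G$ of a nonzero projective $G$.

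If $A$ is a unital algebra in $\Cc$, then the category $\bimod_\Cc A$ of $A$-bimodules is strongly admissible too. Its projectives are the summands of the $A\ot P\ot A$ with $P$ projective, and its coalgebra is $A\ot Q\ot A$. By \cite[Sections 4.3 and 4.4]{s1} a coefficient $\Fc$ on $\Cc$ induces coefficients $\Fc_A$ on all $\bimod_\Cc A$. Together they form a left exact symmetric $2$-contratrace on the $2$-category $\bimod_\Cc$ of algebras and bimodules, and every such contratrace on $\bimod_\Cc$ is induced from its restriction to $\Cc$.

The objects $Q_n=Q^{\ot n+1}$ form a simplicial object which is a projective resolution of $\id$. Indeed, the augmented complex becomes contractible after we apply the exact and faithful functor $Q\ot-$. The maps $\tau_{Q,Q^{\ot n}}$ make $\Fc(Q_\bullet)$ a cocyclic vector space.

\begin{definition}[\cite{s1}]
We denote by $HH^*(\Fc)$ and $HC^*(\Fc)$ the Hochschild and the cyclic cohomology of $\Fc(Q_\bullet)$, and we put $HP^*(\Fc)=HC^*(\Fc)[S^{-1}]$.
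\end{definition}

Thus $HH^n(\Fc)=R^n\Fc(\id)$. It is a module over the even part of $\Ext^*_\Dc(\id,\id)$, which is a commutative ring \cite{sa}. The cohomology of an algebra $A$ in $\Cc$ is the special case $HC^*_\Cc(A,\Fc)=HC^*(\Fc_A)$.

\section{A construction of Frobenius operators}\label{construction}
Let $K$ be a bounded below cochain complex of $k\Gamma$-modules. Its hypercohomology $H^*(\Gamma,K)$ is computed by the bicomplex
\begin{equation}\label{bicomplex}
K\xrightarrow{t-1}K\xrightarrow{1+t+\dots+t^{p-1}}K\xrightarrow{t-1}\cdots.
\end{equation}
The ring $H^*(\Gamma,k)$ is free over $k[u]$ on $1$ and $\epsilon$, where $\deg u=2$ and $\deg\epsilon=1$, and $u$ acts on \eqref{bicomplex} as the shift by two columns. If $K$ is a single module, then $H^*(\Gamma,K)[u^{-1}]$ is the Tate cohomology $\widehat{H}^*(\Gamma,K)$. If $K$ is induced from a complex of vector spaces, then $u$ acts on $H^*(\Gamma,K)$ by zero.

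Let $X$ be a complex of projectives in $\Dc$. We let $t$ act on $\Fc(X^{\ot p})$ by $\tau_{X,X^{\ot p-1}}$, with the Koszul sign. Since $\Fc$ is symmetric, $t^p=Id$.

\begin{definition}
Let $\HH^*(X)=H^*(\Gamma,\Fc(X^{\ot p}))$ and $\TT^*(X)=\HH^*(X)[u^{-1}]$.
\end{definition}

Both are contravariant in chain maps. For even $n$ we have an equivariant identification $X[n]^{\ot p}=X^{\ot p}[pn]$, natural in $X$, and so
\begin{equation}\label{shift}
\HH^{*+pn}(X[n])=\HH^*(X).
\end{equation}

\subsection{The dependence on the complex}

\begin{lemma}\label{exact}
Homotopic chain maps induce the same map on $\HH^*$. A termwise split exact sequence $0\to X'\to X\to X''\to 0$ induces a natural long exact sequence
$$\cdots\to\TT^n(X'')\to\TT^n(X)\to\TT^n(X')\to\TT^{n+1}(X'')\to\cdots.$$
The functor $\TT^*$ is additive, and $\TT^*(\lambda f)=\lambda^p\TT^*(f)$ for $\lambda\in k$.
\end{lemma}

\begin{proof}
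If $f$ is a homotopy equivalence, then $\Fc(f^{\ot p})$ is an equivariant quasi-isomorphism, so $\HH^*(f)$ is invertible. The two inclusions of $X$ into its cylinder have a common left inverse which is a homotopy equivalence. They therefore induce the same map, and the first claim follows.

Filter $X^{\ot p}$ by the number of factors that lie in $X'$. The filtration is termwise split, so it induces a finite filtration of $\Fc(X^{\ot p})$, which is $\Gamma$-stable by the naturality of $\tau$. The two extreme pieces are the subcomplex $\Fc(X''^{\ot p})$ and the quotient $\Fc(X'^{\ot p})$. Every other piece is a direct sum of complexes indexed by nonconstant words of length $p$ in the letters $X'$ and $X''$. As $p$ is prime, $\Gamma$ permutes these words freely. So these pieces are induced and disappear when $u$ is inverted, which gives the long exact sequence.

In particular $\TT^*$ preserves finite direct sums, so it is additive. Finally, $(\lambda f)^{\ot p}=\lambda^pf^{\ot p}$.
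\end{proof}

The cone of $Id_X$ is contractible, so its connecting map is a natural isomorphism $s:\TT^n(X)\to\TT^{n+1}(X[1])$. Thus $\TT^*$ is a cohomological functor on the homotopy category of complexes of projectives.

\subsection{The circle and its subgroup}
From now on $P$ is a projective resolution of $\id$. By flatness its tensor powers are also such resolutions. By Lemma \ref{exact} the space $\HH^*(P)$ does not depend on the choice of $P$.

\begin{proposition}\label{compare}
There is an isomorphism of $H^*(\Gamma,k)$-modules
$$\HH^*(P)\simeq HC^*(\Fc)\ot_{k[S]}H^*(\Gamma,k),\qquad S\mapsto u.$$
In particular $\HH^n(P)\simeq HC^n(\Fc)\oplus HC^{n-1}(\Fc)$ and $\TT^n(P)\simeq HP^n(\Fc)\oplus HP^{n-1}(\Fc)$.
\end{proposition}

\begin{proof}
We use two standard facts about a cocyclic vector space $C^\bullet$. First, its cochain complex $K$ carries a homotopy action of the circle $S^1$, the cyclic cohomology is the cohomology of $K^{hS^1}$, and $S$ acts as a generator of $H^2(BS^1,k)$, see \cite{hoyois}. Second, the restriction of this action to $\Gamma\subset S^1$ is modeled by the edgewise subdivision $n\mapsto C^{p(n+1)-1}$, on which a generator of $\Gamma$ acts by the $(n+1)$-st power of the cyclic operator, see \cite[Section 1]{bhm} or \cite[Appendix B]{ns}. These facts are usually stated for cyclic modules. They dualize, since $C^\bullet$ is a filtered colimit of cocyclic spaces with finite dimensional terms.

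The circle bundle $B\Gamma\to BS^1$ has Euler class $pS=0$, and $S$ restricts to a generator of $H^2(\Gamma,k)$, which we may normalize to be $u$. By the Gysin sequence the natural map $H^*(K^{hS^1})\ot_{k[S]}H^*(\Gamma,k)\to H^*(K^{h\Gamma})$ is an isomorphism.

Now let $C^\bullet=\Fc(Q_\bullet)$. Its subdivision is $n\mapsto\Fc(Q_n^{\ot p})$, with the generator acting by $\tau_{Q_n,Q_n^{\ot p-1}}$. This is the diagonal of the $p$-fold cosimplicial space $\Fc(Q_{n_1}\ot\cdots\ot Q_{n_p})$. The total complex of the latter is $\Fc(P^{\ot p})$, where $P$ is the complex of $Q_\bullet$. The Eilenberg-Zilber shuffle map from the diagonal to the total complex is a quasi-isomorphism, and it commutes with permutations of the indices. Hence it is $\Gamma$-equivariant and identifies $H^*(K^{h\Gamma})$ with $\HH^*(P)$.
\end{proof}

\subsection{The operators}\label{operators}
Let $\zeta\in\Ext^n_\Dc(\id,\id)$ with $n$ even, and represent it by a chain map $\zeta:P\to P[n]$. For any complex $X$ of projectives the augmentation $P\ot X\to X$ is a homotopy equivalence, so $\zeta\ot Id$ defines a map $X\to X[n]$ in the homotopy category.

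\begin{definition}
Let $\St(\zeta):\HH^*(X)\to\HH^{*+pn}(X)$ be the operator induced by this map and \eqref{shift}.
\end{definition}

By Lemma \ref{exact} it depends only on the class of $\zeta$, and $\St(\zeta\eta)=\St(\zeta)\St(\eta)$. In particular these operators commute with one another. They are $H^*(\Gamma,k)$-linear. Since $\zeta\ot Id$ is natural in $X$ on the level of complexes, they also commute with all the maps in the long exact sequences of Lemma \ref{exact}. On $\TT^*$ the assignment $\zeta\mapsto\St(\zeta)$ is additive and Frobenius semilinear.

For $X=P$ the operator $\St(\zeta)$ is induced by the equivariant chain map $\Fc(\zeta^{\ot p})$. The map $\zeta^{\ot p}$ is a composition of $p$ maps, each of which represents $\zeta$. So if we forget the action of $\Gamma$, then $\Fc(\zeta^{\ot p})$ acts on $H^*(\Fc(P^{\ot p}))=HH^*(\Fc)$ as $\zeta^p$.

When $p$ is odd we have $\epsilon^2=0$, and Proposition \ref{compare} gives $HC^*(\Fc)=\HH^*(P)/\epsilon\HH^*(P)$. In this case the operators act on $HC^*(\Fc)$ itself.

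\section{The Cartier transform}
For a projective object $c$, viewed as a complex in degree $0$, we have $\TT^j(c)=\widehat{H}^j(\Gamma,\Fc(c^{\ot p}))$. This is an additive functor of $c$. It becomes $k$-linear if we let $\lambda\in k$ act on its values as $\lambda^p$.

\begin{definition}
The $j$-th Cartier transform $\Fc^{\sharp j}$ is the left exact extension of this linear functor to $\Dc$. Thus for a projective presentation $c_1\to c_0\to c\to 0$ we have $\Fc^{\sharp j}(c)=\ker(\TT^j(c_0)\to\TT^j(c_1))$.
\end{definition}

Multiplication by $u$ identifies $\Fc^{\sharp j}$ with $\Fc^{\sharp (j+2)}$. We will not indicate the twist of the scalars in the notation.

\begin{lemma}\label{istrace}
Each $\Fc^{\sharp j}$ is a coefficient.
\end{lemma}

\begin{proof}
For projective $c$ and $d$, move the first factor to the end:
$$\tau_{c,\,d\ot(c\ot d)^{\ot p-1}}:\Fc((c\ot d)^{\ot p})\to\Fc((d\ot c)^{\ot p}).$$
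This commutes with $t$, since both compositions move the first three factors to the end. Let $\tau^\sharp_{c,d}$ be the induced map on Tate cohomology. The coherence identity for $\tau^\sharp$ follows from the one for $\tau$. The composition $\tau^\sharp_{d,c}\circ\tau^\sharp_{c,d}$ is induced by $t$, and a group acts trivially on its own Tate cohomology.

As $\ot$ is right exact, the functors $\Fc^{\sharp j}(c\ot d)$ and $\Fc^{\sharp j}(c\ot d\ot e)$ are left exact in each variable. So $\tau^\sharp$ and these identities extend uniquely from the projectives to all objects. The coherence identity makes the isomorphism $\tau^\sharp_{\id,c}$ idempotent, hence equal to $Id$.
\end{proof}

\subsection{Finite generation}

\begin{definition}\label{fg}
We say that $\Dc$ is of finite type if, as an abelian category, it consists of the finite dimensional modules over a finite dimensional algebra, and there are classes $\zeta_1,\dots,\zeta_m$ of positive even degrees $n_1,\dots,n_m$ such that $\Ext^*_\Dc(\id,M)$ is a finite $k[\zeta_1,\dots,\zeta_m]$-module for every $M\in\Dc$.
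\end{definition}

For a finite tensor category this is the property conjectured in \cite{eo}. For the bimodules over a finite dimensional algebra it is the finiteness condition on Hochschild cohomology from \cite{ehsst}. We call $\Fc$ finite dimensional if its values are. On a category of finite type such an $\Fc$ is representable, being left exact, so $HH^*(\Fc)$ is a finite $k[\zeta_1,\dots,\zeta_m]$-module.

\begin{theorem}\label{fingen}
Let $\Dc$ be of finite type and let $\Fc$ be a finite dimensional coefficient. Then $HC^*(\Fc)\oplus HC^{*-1}(\Fc)$ is a finitely generated module over
$$k[S,\St(\zeta_1),\dots,\St(\zeta_m)],$$
and for odd $p$ so is $HC^*(\Fc)$. For every $p$ the Poincar\'e series of $HC^*(\Fc)$ is rational, a single power of $S$ kills all the $S$-power torsion in $HC^*(\Fc)$, and Connes' spectral sequence from Hochschild to cyclic cohomology stops at a finite page.
\end{theorem}

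\begin{proof}
Let $K=\Fc(P^{\ot p})$ and $z_i=\St(\zeta_i)$. The cokernel of $u$ on the bicomplex \eqref{bicomplex} consists of its first two columns. Hence $\HH^*(P)/u\HH^*(P)$ embeds in an extension of the kernel of $t-1$ on $HH^*(\Fc)$ by the cokernel of $t-1$ on $HH^{*-1}(\Fc)$. All of this is compatible with the chain maps $\Fc(\zeta_i^{\ot p})$. By Section \ref{operators}, the $k[z_1,\dots,z_m]$-module $\HH^*(P)/u\HH^*(P)$ therefore has a two step filtration whose pieces are subquotients of $HH^*(\Fc)$, with $z_i$ acting as $\zeta_i^p$.

The module $HH^*(\Fc)$ is finite over the noetherian ring $k[\zeta_1^p,\dots,\zeta_m^p]$. So $\HH^*(P)/u\HH^*(P)$ is finite over $k[z_1,\dots,z_m]$. Since $\HH^*(P)$ is nonnegatively graded, the graded Nakayama lemma shows that it is finite over $k[u,z_1,\dots,z_m]$. Proposition \ref{compare} now gives the first claim, and for odd $p$ we pass to the quotient by $\epsilon$.

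Rationality follows from the Hilbert-Serre theorem. The kernels of the powers of $u$ form an ascending chain of submodules, so they stabilize. Connes' spectral sequence is the Bockstein spectral sequence of $S$, and it stops once $S^N$ kills the $S$-power torsion.
\end{proof}

\subsection{The Cartier isomorphism}
Keep the assumptions of Theorem \ref{fingen}. The operators
$$y_i=u^{-pn_i/2}\St(\zeta_i)$$
have degree $0$; they play the role of the $p$-curvature. By the theorem each $\TT^n(P)$ is a finite module over $k[y]=k[y_1,\dots,y_m]$. We write $(-)^\wedge$ for the completion, degree by degree, at the ideal $(y_1,\dots,y_m)$.

For a complex $X$ of projectives let $X^{\leq a}$ be the subcomplex formed by the terms of degree at most $a$. The spaces $\TT^n(X^{\leq a})$ are finite dimensional. Put
$$\overline{\TT}^n(X)=\varprojlim_a\TT^n(X^{\leq a}).$$
Inverse limits of finite dimensional spaces are exact, so $\overline{\TT}^*$ has the long exact sequences of Lemma \ref{exact}. It is homotopy invariant, since homotopic maps $X\to Y$ restrict to homotopic maps $X^{\leq a}\to Y^{\leq a+1}$.

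For fixed $a$ and large $r$ every chain map $X^{\leq a}\to X[rn_i]$ vanishes for reasons of degree. Thus $y_i^r\TT^*(X)$ maps to zero in $\TT^*(X^{\leq a})$, and we obtain a natural map
$$\kappa_X:\TT^*(X)^\wedge\to\overline{\TT}^*(X)$$
which is compatible with the long exact sequences.

\begin{lemma}\label{completion}
The map $\kappa_P$ is an isomorphism.
\end{lemma}

\begin{proof}
Call $X$ good if each $\TT^n(X)$ is finite over $k[y]$ and $\kappa_X$ is an isomorphism. Completion is exact on finite modules, so by the five lemma the good complexes form a triangulated subcategory of the homotopy category. It contains the bounded complexes, since for these $\overline{\TT}^n=\TT^n$ is finite dimensional and the $y_i$ are nilpotent.

Put $X_0=P$ and define $X_j$ by distinguished triangles
$$X_j\to X_{j-1}\xrightarrow{\zeta_j}X_{j-1}[n_j].$$
By Theorem \ref{fingen} and Lemma \ref{exact} all $\TT^n(X_j)$ are finite over $k[y]$. For a simple object $L$ the module $\Ext^*(X_m,L)$ is finite over $k[\zeta_1,\dots,\zeta_m]$. Each $\zeta_j$ acts on it nilpotently, because $\zeta_j^2$ kills $\Ext^*(X_j,L)$ and nilpotence persists in the later cones. So this module is finite dimensional. The minimal complex of projectives homotopy equivalent to $X_m$ is therefore bounded, and $X_m$ is good.

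It remains to show that if $X_j$ is good, then so is $X_{j-1}$. Write $\zeta=\zeta_j$, $n=n_j$ and $Y=P\ot X_{j-1}$. Let $K_r$ be the cone of the chain map $\zeta^r:Y\to Y[rn]$, shifted by $-1$. By the octahedral axiom $K_r$ is an iterated extension of shifts of $X_j$, so it is good. There are chain maps $K_r\to K_{r+1}$ over $Y$, given by $Id$ on $Y$ and by $\zeta$ on $Y[rn-1]$.

Up to a shift of the degree in the last term we have exact sequences
$$0\to\TT^*(Y)/y_j^r\TT^*(Y)\to\TT^*(K_r)\to\ker\big(y_j^r|_{\TT^*(Y)}\big)\to0.$$
The transition maps are the projections on the left, and multiplication by $y_j$, up to a power of $u$, on the right. The kernels stabilize because $\TT^n(Y)$ is noetherian. Hence sufficiently long compositions of the transition maps on the right are zero. Completing and passing to the limit we obtain
$$\TT^*(Y)^\wedge=\varprojlim_r\TT^*(Y)^\wedge/y_j^r\TT^*(Y)^\wedge\simeq\varprojlim_r\TT^*(K_r)^\wedge.$$
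On the other hand $K_r^{\leq a}=Y^{\leq a}$ for fixed $a$ and large $r$. Interchanging the two limits gives $\overline{\TT}^*(Y)\simeq\varprojlim_r\overline{\TT}^*(K_r)$. Thus $\kappa_Y$ is the limit of the isomorphisms $\kappa_{K_r}$, and $Y\simeq X_{j-1}$ is good.
\end{proof}

\begin{theorem}\label{cartier}
Let $\Dc$ be of finite type and let $\Fc$ be a finite dimensional coefficient. There is a spectral sequence, natural in $\Fc$,
$$E_2^{i,j}=HH^i(\Fc^{\sharp j})\Rightarrow\big(HP^{i+j}(\Fc)\oplus HP^{i+j-1}(\Fc)\big)^\wedge.$$
That is, the right hand side has a complete and separated decreasing filtration whose graded pieces are the $E_\infty^{i,j}$. The completion does not depend on the choice of the classes $\zeta_1,\dots,\zeta_m$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{exact} to the sequences $0\to P^{\leq i-1}\to P^{\leq i}\to P_i[i]\to0$. We obtain an exact couple with
$$E_1^{i,j}=\TT^{i+j}(P_i[i])\simeq\TT^j(P_i)=\Fc^{\sharp j}(P_i),$$
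where the isomorphism is given by $s^i$.

The differential $d_1$ is the connecting map of the two term complex $d:P_{i+1}\to P_i$. The cone of the identity of $P_{i+1}[i]$ maps to this complex, by $d$ on the subcomplex and by the identity on the quotient. By naturality $d_1$ is $s\circ\TT^*(d)$, up to sign. Hence $E_2^{i,j}=R^i\Fc^{\sharp j}(\id)$, and by Lemma \ref{istrace} this is $HH^i(\Fc^{\sharp j})$.

Filter $\overline{\TT}^*(P)$ by the kernels of its projections to the $\TT^*(P^{\leq i-1})$. This filtration is complete and separated. All the spaces in the exact couple are finite dimensional, so an element of $\TT^*(P^{\leq i})$ that lifts to every $\TT^*(P^{\leq a})$ lifts to the limit. The graded pieces of the filtration are therefore the $E^{i,j}_\infty$. By Lemma \ref{completion} and Proposition \ref{compare}, $\overline{\TT}^*(P)$ is the stated completion, and it was defined without reference to the $\zeta_i$.
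\end{proof}

\begin{remark}
If $\id$ has a bounded projective resolution, as happens for the bimodules over a smooth algebra, then the filtration of $P$ is finite. In this case the same spectral sequence converges to $HP^*(\Fc)\oplus HP^{*-1}(\Fc)$ itself, and neither $\Dc$ nor $\Fc$ needs to be finite.
\end{remark}

\subsection{2-Morita invariance}
Let $\Cc$ and $\Cc'$ be categories of the kind fixed in Section \ref{review}. Recall from \cite{s1} that an admissible $(\Cc,\Cc')$-bimodule $\Nc$ is given by an algebra $B$ in $\Cc'$ and a monoidal functor $F:\Cc\to\bimod_{\Cc'}B$ with an exact right adjoint. It transfers coefficients by $\Nc^*\Fc=\Fc_B\circ F$. Every $2$-Morita equivalence is of this form.

\begin{theorem}\label{invariance}
For every admissible $(\Cc,\Cc')$-bimodule $\Nc$ and every coefficient $\Fc$ on $\Cc'$ there are isomorphisms of coefficients
$$(\Fc_B)^{\sharp j}\simeq(\Fc^{\sharp j})_B,\qquad(\Nc^*\Fc)^{\sharp j}\simeq\Nc^*(\Fc^{\sharp j}).$$
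\end{theorem}

\begin{proof}
Projective $1$-morphisms in $\bimod_{\Cc'}$ are closed under composition, since
$$(A\ot c\ot B)\ot_B(B\ot d\ot A')=A\ot(c\ot B\ot d)\ot A'$$
and the projectives form a tensor ideal in $\Cc'$. Let $M$ be a projective $(A,B)$-bimodule and $N$ a projective $(B,A)$-bimodule. Moving the first factor to the end gives a $\Gamma$-equivariant isomorphism
$$\Fc_A\big((M\ot_BN)^{\ot_Ap}\big)\simeq\Fc_B\big((N\ot_AM)^{\ot_Bp}\big).$$
The proof of Lemma \ref{istrace} now applies word for word. It shows that the functors $\Gc_A=(\Fc_A)^{\sharp j}$ form a left exact symmetric $2$-contratrace on $\bimod_{\Cc'}$. As recalled in Section \ref{review}, such a contratrace is induced from its restriction to $\Cc'$, which here is $\Fc^{\sharp j}$. This gives the first isomorphism.

The functor $F$ has an exact right adjoint, so it is right exact and preserves projectives. Let $\Gc$ be a coefficient on its target. Then $(\Gc\circ F)^{\sharp j}$ and $\Gc^{\sharp j}\circ F$ are both left exact. Since $F(c^{\ot p})\simeq F(c)^{\ot p}$, they agree on the projectives, together with their maps $\tau^\sharp$. Taking $\Gc=\Fc_B$ gives the second isomorphism.
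\end{proof}

In particular, for an algebra $A$ in $\Cc$ the second page in Theorem \ref{cartier} is $HH^i_\Cc(A,\Fc^{\sharp j})$. The transform is computed once, in $\Cc$, and serves for all algebras.

\subsection{The inverse transform}
The Cartier transform of a symmetric contratrace is symmetric. To reach the others, which correspond to anti-Yetter-Drinfeld modules that need not be stable, we enlarge its domain.

\begin{definition}
A coefficient of level $p$ is a left exact $2$-contratrace $\Fc$ together with an automorphism $r$ such that $r^p=\sigma$.
\end{definition}

Ordinary coefficients are those with $r=Id$. In general $t=\tau_{c,c^{\ot p-1}}\circ r^{-1}$ defines an action of $\Gamma$ on $\Fc(c^{\ot p})$. As in Lemma \ref{istrace} we obtain left exact $2$-contratraces $\Fc^{\sharp j}$, on which $\sigma$ is now induced by $r$.

For the rest of this subsection $\Cc$ is a finite tensor category. We recall its horizontal trace \cite{bhlz,bpw}. This is the category with objects $[c]$ for $c\in\Cc$ and morphisms
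$$\Hom([c],[d])=\int^{x\in\Cc}\Hom_\Cc(x\ot c,d\ot x).$$
The composition of $f:x\ot c\to d\ot x$ and $g:w\ot d\to e\ot w$ is $(g\ot Id_x)(Id_w\ot f)$. The identity of $d\ot c\ot d$, taken with $x=d$, defines an isomorphism $\rho_{c,d}:[c\ot d]\to[d\ot c]$. Precomposition with these makes
$$\Tc_d=\Hom([-],[d])$$
a $2$-contratrace. It is the free one on $d$: by the universal property of the horizontal trace, maps of $2$-contratraces $\Tc_d\to\Fc$ are the elements of $\Fc(d)$. We will see below that $\Tc_d$ is exact when $d$ is projective. These $\Tc_d$ are thus projective generators of the category of left exact $2$-contratraces.

Postcomposition with $\rho_{d^{\ot p-1},d}$ is an automorphism $r$ of $\Tc_{d^{\ot p}}$ with $r^p=\sigma$. For projective $d$ we denote the resulting coefficient of level $p$ by $\Phi_d$. We need a lemma, which is a form of the basic computation in \cite{k1}.

\begin{lemma}\label{cyclicpower}
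Let $\Lambda$ be a finite dimensional algebra and $M$ a finite dimensional projective $\Lambda$-bimodule. Let $\Gamma$ act on $C(M)=HH_0(\Lambda,M^{\ot_\Lambda p})$ by cyclic permutation. Then $C(M)$ is a direct sum of trivial and free modules, and $m\mapsto m^{\ot p}$ induces a Frobenius semilinear bijection
$$HH_0(\Lambda,M)\to\widehat{H}^0(\Gamma,C(M)).$$
\end{lemma}

\begin{proof}
The mixed terms of $(m+m')^{\ot p}$ form free orbits, so $m\mapsto m^{\ot p}$ is additive modulo norms. We also have $(am)^{\ot p}=(ma)^{\ot p}$ in $C(M)$. So the map is defined, and it is natural in $M$.

Both claims pass to retracts, so we may assume that $M=\Lambda\ot V\ot\Lambda$ for a vector space $V$. Let $W=V\ot\Lambda$. Then $HH_0(\Lambda,M)=W$ and $C(M)=W^{\ot p}$, and our map is $w\mapsto w^{\ot p}$. The group $\Gamma$ permutes the basis of $W^{\ot p}$ obtained from a basis of $W$, and the fixed basis vectors are exactly the $p$-th powers. Both claims follow.
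\end{proof}

\begin{theorem}\label{inverse}
Let $\Cc$ be a finite tensor category and let $c$ and $d$ be projective. Then $\Phi_d^{\sharp j}\simeq\Tc_d$ for every $j$, and $f\mapsto f^{\ot p}$ is a Frobenius semilinear bijection
$$\Hom(\Tc_c,\Tc_d)\to\widehat{H}^0\big(\Gamma,\Hom(\Phi_c,\Phi_d)\big)$$
that preserves composition. Here $\Gamma$ acts on maps of $2$-contratraces through conjugation by $r$.
\end{theorem}

\begin{proof}
Identify $\Cc$ with the category of modules over a finite dimensional algebra $\Lambda$, and for the moment let $c$ be arbitrary. We have
$$\Hom(x\ot c,d\ot x')=\Hom(x,E(x')),\qquad E(x')=d\ot x'\ot c^\vee,$$
for the appropriate dual $c^\vee$. The functor $E$ is exact, so $E=M_{c,d}\ot_\Lambda-$ for a bimodule $M_{c,d}$ that is projective as a right module. Since $E$ is right exact, the coend can be taken over the projectives, and $\Hom([c],[d])=HH_0(\Lambda,M_{c,d})$.

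As $d$ is projective, so are all the values of $E$. For a right module $N$, a left module $N'$ and $i>0$ we get
$$\Tor_i^{\Lambda\ot\Lambda^{op}}(M_{c,d},N'\ot N)=\Tor_i^\Lambda(N,E(N'))=0.$$
Every simple bimodule has the form $N'\ot N$, so $M_{c,d}$ is a projective bimodule. It depends exactly on $c$, and so an exact sequence of objects $c$ gives a split exact sequence of bimodules. This shows that $\Tc_d$ is exact.

Composing the functors $E$ we obtain an isomorphism
$$M_{c_1,d_1}\ot_\Lambda M_{c_2,d_2}\simeq M_{c_1\ot c_2,\,d_1\ot d_2}.$$
It sends $f_1:x\ot c_1\to d_1\ot x'$ and $f_2:x'\ot c_2\to d_2\ot x''$ to $f_1*f_2=(Id\ot f_2)(f_1\ot Id)$. When $x''=x$ we have, in the horizontal trace,
\begin{equation}\label{rotate}
\rho_{d_1,d_2}\circ(f_1*f_2)=(f_2*f_1)\circ\rho_{c_1,c_2}.
\end{equation}
Indeed, consider
$$h=Id_{d_2}\ot f_1\ot Id_{c_2}:(d_2\ot x)\ot c_1\ot c_2\to d_2\ot d_1\ot(x'\ot c_2).$$
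The two sides of \eqref{rotate} are represented by $(Id\ot f_2)\circ h$ and $h\circ(f_2\ot Id)$, and these are equal in the coend.

Now let $c$ be projective. By the above $\Phi_d(c^{\ot p})=\Hom([c^{\ot p}],[d^{\ot p}])=C(M_{c,d})$, and by \eqref{rotate} the group $\Gamma$ acts on it by cyclic permutations. Lemma \ref{cyclicpower} gives the asserted bijection, with $f^{\ot p}$ represented by $f*\cdots*f$. It preserves composition by the interchange law.

In particular we have an isomorphism $\Tc_d(c)\simeq\Phi_d^{\sharp0}(c)$, natural in $c$. The $p$-th power of $\rho_{c,c'}$ is represented by an identity map with $x=c'$, so it is the rotation of $(c\ot c')^{\ot p}$ by one factor. This is the map used to define $\tau^\sharp$, and so our isomorphism is one of $2$-contratraces. Finally, $C(M_{c,d})$ is a sum of trivial and free modules. Hence multiplication by a generator of $\widehat{H}^j(\Gamma,k)$ identifies $\Phi_d^{\sharp0}$ with $\Phi_d^{\sharp j}$.
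\end{proof}

Take $d$ to be a projective generator. The theorem then recovers the endomorphism algebra of $\Tc_d$, and with it the whole abelian category of left exact $2$-contratraces, from the Tate cohomology of the single coefficient $\Phi_d$.

\subsection{Some examples}

\begin{example}\label{vec}
Let $\Cc=\vect$ and $\Fc=(-)^*$. The $\Gamma$-module $(V^{\ot p})^*$ is the sum of a trivial and a free module, and restriction to the vectors $v^{\ot p}$ gives $\Fc^{\sharp j}\simeq\Fc$. By Theorem \ref{invariance}, every coefficient that is transferred from $\vect$ is its own Cartier transform. This applies to the SAYD modules ${_mH^{ad}}$ and ${_{ad}H^\triangle}$, which by \cite{s1} compute the cyclic cohomology of $A$ and of $A\rtimes H$.

In particular, let $A$ be a finite dimensional algebra that satisfies the finiteness condition of \cite{ehsst}. Then its ordinary cyclic cohomology has a rational Poincar\'e series, and the second page in Theorem \ref{cartier} is $HH^*(A,A^*)\ot\widehat{H}^*(\Gamma,k)$.
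\end{example}

\begin{example}
The $p$-th powers in Theorem \ref{fingen} are needed. Let $p$ be odd and $A=k[x]/(x^2)$. The reduced Hochschild homology has the basis $a_{2i}=x^{\ot 2i+1}$ and $a_{2i+1}=1\ot x^{\ot 2i+1}$ for $i\geq0$, and $Ba_{2i}=(2i+1)a_{2i+1}$. The generator $\zeta$ of $HH^2(A,A)$ sends $a_{n+2}$ to $a_n$. So $\zeta^j$ commutes with $B$ exactly when $p$ divides $j$. In characteristic $0$ no positive power of $\zeta$ does.
\end{example}

\begin{example}\label{group}
Let $G$ be a finite group, $\Cc=Rep(G)$, and let $\Fc=\Hom_G(-,\id)$ be the trivial coefficient. Then $\Fc(kG^{\ot p})$ is the space of functions on the orbits of $G$ in $G^p$. The orbits fixed by $\Gamma$ are those of the tuples $(1,h,\dots,h^{p-1})$ with $h$ in the set $G[p]$ of solutions of $h^p=1$. Evaluation on the vectors $v\ot hv\ot\cdots\ot h^{p-1}v$ gives
$$\Fc^{\sharp j}\simeq\Hom_G(-,k^{G[p]}),$$
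where $G$ acts on $G[p]$ by conjugation. So the transform changes the trivial coefficient as soon as $p$ divides $|G|$. The second page in Theorem \ref{cartier} is
$$\bigoplus_{h}H^*(C_G(h),k)\ot\widehat{H}^*(\Gamma,k),$$
with the sum taken over the conjugacy classes in $G[p]$. The sum of the $H^*(C_G(h),k)$ is the value of Lannes' functor $T$ on $H^*(G,k)$, see \cite{lannes}. For a general Hopf algebra, the transform of a coefficient takes the place of the set $G[p]$.
\end{example}

\section{Appendix}
We record a consequence of the functoriality of the transform that can be stated without any cohomology. Let $H$ be a finite dimensional Hopf algebra. Its cocommutative elements form a subalgebra $T(H)$, the space of traces on $H^*$. It contains the subalgebra $R(H)$ spanned by the characters of $H^*$-modules. For $x\in T(H)$ the formula
$$V(x)(f)=x(f^p)^{1/p},\qquad f\in H^*,$$
defines another trace, since the $p$-th power map is additive modulo commutators.

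\begin{proposition}
The map $V$ is a ring endomorphism of $T(H)$, and the character algebra $R(H)$ is a retract of the $k$-algebra $T(H)$.
\end{proposition}

\begin{proof}
Let $M$ be a finite dimensional $H$-module. An element $x\in T(H)$ acts on $M^{\ot p}$ and commutes with the cyclic shift. So it acts on $\widehat{H}^0(\Gamma,M^{\ot p})$, which we identify with $M$ by $v\mapsto v^{\ot p}$. For $\varphi\in M^*$ let $f\in H^*$ be the matrix coefficient $h\mapsto\varphi(hv)$. Then
$$\varphi^{\ot p}(x\cdot v^{\ot p})=x(f^p)=\varphi(V(x)v)^p.$$
(For the regular character this computation appears in \cite[Section 3.3]{gll}.) Thus $x$ acts on the Tate cohomology as $V(x)$. Taking $M=H$ we see that $V$ is multiplicative.

If $p^N$ is at least the nilpotency index of the radical of $H^*$, then $V^N(x)$ vanishes on the radical, and so it lies in $R(H)$. The map $V$ is semilinear and fixes every character, so it is bijective on $R(H)$. The required retraction is $(V^N|_{R(H)})^{-1}\circ V^N$.
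\end{proof}

\begin{thebibliography}{EHSST}

\bibitem[BHLZ]{bhlz} A. Beliakova, K. Habiro, A. Lauda, M. \v{Z}ivkovi\'{c}, \emph{Trace decategorification of categorified quantum $\mathfrak{sl}_2$}, Math. Ann. 367 (2017), 397--440.

\bibitem[BPW]{bpw} A. Beliakova, K. Putyra, S. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. 215 (2019), 383--492.

\bibitem[BHM]{bhm} M. B\"{o}kstedt, W. C. Hsiang, I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993), 465--539.

\bibitem[C]{chen} Z. Chen, \emph{$p$-curvature in non-commutative Hodge theory and the Kontsevich-Soibelman operad}, preprint arXiv:2609.26765.

\bibitem[EHSST]{ehsst} K. Erdmann, M. Holloway, N. Snashall, \O. Solberg, R. Taillefer, \emph{Support varieties for selfinjective algebras}, K-Theory 33 (2004), 67--87.

\bibitem[EO]{eo} P. Etingof, V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

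\bibitem[FS]{fs} E. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem[GLL]{gll} X. Guo, Y. Li, W. Lu, \emph{A cyclic trace formula and the classification of Hopf algebras of prime dimension}, preprint arXiv:2612.40999.

\bibitem[HKRS]{hkrs} P. M. Hajac, M. Khalkhali, B. Rangipour, Y. Sommerh\"{a}user, \emph{Hopf-cyclic homology and cohomology with coefficients}, C. R. Math. Acad. Sci. Paris 338 (2004), 667--672.

\bibitem[HKS]{hks} M. Hassanzadeh, M. Khalkhali, I. Shapiro, \emph{Monoidal categories, 2-traces, and cyclic cohomology}, arXiv:1602.05441.

\bibitem[H]{hoyois} M. Hoyois, \emph{The homotopy theory of cyclic homology}, preprint arXiv:1506.07123.

\bibitem[K1]{k1} D. Kaledin, \emph{Cartier isomorphism for unital associative algebras}, arXiv:1509.08049.

\bibitem[K2]{k2} D. Kaledin, \emph{Co-periodic cyclic homology}, arXiv:1509.08784.

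\bibitem[K3]{k3} D. Kaledin, \emph{Spectral sequences for cyclic homology}, arXiv:1601.00637.

\bibitem[L]{lannes} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'{e}lien \'{e}l\'{e}mentaire}, Publ. Math. IH\'{E}S 75 (1992), 135--244.

\bibitem[N]{negron} C. Negron, \emph{Finite generation of cohomology for Drinfeld doubles of finite group schemes}, Selecta Math. (N.S.) 27 (2021).

\bibitem[NS]{ns} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[OV]{ov} A. Ogus, V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'{E}S 106 (2007), 1--138.

\bibitem[R]{rez} S. Rezchikov, \emph{Noncommutative Cartier formulae}, preprint arXiv:2607.05360.

\bibitem[S1]{s1} I. Shapiro, \emph{Some invariance properties of cyclic cohomology with coefficients}, arXiv preprint, November 2016.

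\bibitem[S2]{s2} I. Shapiro, \emph{Categorified Chern character and cyclic cohomology}, arXiv:1904.04230.

\bibitem[SA]{sa} M. Su\'{a}rez-\'{A}lvarez, \emph{The Hilton-Eckmann argument for the anti-commutativity of cup products}, Proc. Amer. Math. Soc. 132 (2004), 2241--2246.

\end{thebibliography}
\end{document}
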